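# The residue current of an arbitrary monomial ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lärkäng and Wulcan computed the residue current of the hull resolution of an Artinian monomial ideal. We give a finite formula for the residue current of every multigraded free resolution of every monomial ideal. The ideal may have embedded primes, and the resolution need not be minimal or cellular. For the hull resolution, the coefficients at the origin are the survival probabilities of a random walk on the hull complex. In the Artinian case they all equal 1, which is the Lärkäng–Wulcan theorem.

## 1. Introduction

### 1.1. Previous results

Andersson and Wulcan [AW1] attach to a Hermitian free resolution of an ideal a current $R$ whose annihilator is that ideal. For monomial ideals, the strongest results I know are the following.

* Wulcan [W] found the entries of $R$ for cellular resolutions up to undetermined factors. In the Artinian case these factors are constants, given by integrals over a toric variety. She decided which entries are nonzero for generic ideals, and for minimal cellular resolutions of Artinian ideals.
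* Lärkäng and Wulcan [LW, Theorems 1.1 and 5.1] proved that the constants are $\pm1$ when the ideal is Artinian and the cell complex is a labelled subdivision of a simplex, such as the hull complex. In [LW, §6.1] they explain the obstacles in the non-Artinian case.
* For a Cohen–Macaulay ideal and a resolution of minimal length, Lärkäng [L1] expresses $R$ through a comparison map from a Koszul complex. In general, he identifies the part of $R$ that represents the local duality pairing [L2]. The full current was computed for individual non-Cohen–Macaulay examples in [AW1] and [L1].

This paper determines all the factors, for all monomial ideals and all multigraded resolutions. As in [W, LW], we use the metric in which a homogeneous basis is orthonormal. Remark 3.1 covers all torus-invariant metrics. Other metrics are not considered.

### 1.2. Notation

Let $M$ be a nonzero proper monomial ideal in $S=\mathbb C[z_1,\dots,z_n]$. Let $(F,\varphi)$ be a finite $\mathbb N^n$-graded free resolution of $S/M$ with $F_0=S$. Fix homogeneous bases $\{e_\sigma:\sigma\in B_k\}$ of $F_k$, with $\deg e_\sigma=\alpha_\sigma$, $B_0=\{\emptyset\}$ and $e_\emptyset=1$. Then
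$$\varphi e_\sigma=\sum_\tau D_{\tau\sigma}\,z^{\alpha_\sigma-\alpha_\tau}e_\tau ,$$
where $D$ is a constant matrix and $D_{\tau\sigma}\ne0$ implies $\alpha_\tau\le\alpha_\sigma$. For a cellular resolution [BS], $B_k$ is the set of $(k-1)$-cells, $z^{\alpha_\sigma}$ is the label of $\sigma$, and $D$ is the boundary matrix.

Put $E_k=\mathbb C^{B_k}$ and $E=\bigoplus E_k$, with the $e_\sigma$ orthonormal. Write $A^+$ for the Moore–Penrose inverse of a matrix $A$. On $(\mathbb C^*)^n$ set
$$u_1=\varphi^+e_\emptyset,\qquad u_{k+1}=\varphi^+\bar\partial u_k .$$
Let $\chi$ be a smooth function equal to $0$ near $0$ and to $1$ near $\infty$. The residue current is
$$R=\sum_kR_k,\qquad R_k=\operatorname{Res}u_k,\qquad \operatorname{Res}\omega:=\lim_{\varepsilon\to0}\bar\partial\chi(|z_1\cdots z_n|^2/\varepsilon)\wedge\omega .$$
Our matrices act on columns of forms without signs. The superbundle convention of [AW1, LW] multiplies $R_k$ by $(-1)^{k(k-1)/2}$, which reverses the order of the residue factors below.

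Fix a nonempty set $I=\{i_1<\dots<i_p\}\subset\{1,\dots,n\}$ with complement $J$, and put
$$V=\{z_I=0\},\qquad \Omega=\{z_j\neq0\text{ for all }j\in J\}.$$
Let $T^I$ be the current $\mathbf 1_VR$ on $\Omega$, in the sense of [AW2]. As $I$ varies, the sets $V\cap\Omega$ partition $\{z_1\cdots z_n=0\}$. Hence
$$R=\sum_I\ \lim_{\varepsilon\to0}\chi\Big(\prod_{j\in J}|z_j|^2/\varepsilon\Big)\,T^I, \tag{1}$$
and it suffices to compute each $T^I$. We use the following data.

**Residues.** For $b\in\mathbb N^I$ put
$$\rho_b=\bar\partial\Big[\frac1{z_{i_1}^{b_{i_1}}}\Big]\wedge\dots\wedge\bar\partial\Big[\frac1{z_{i_p}^{b_{i_p}}}\Big].$$
This is zero if some $b_i=0$. Write $\mathbf 1=(1,\dots,1)$.

**The restricted complex.** The *$I$-degree* of $e_\sigma$ is $\alpha_\sigma|_I$. On $\Omega$ put
$$d=\varphi|_{z_I=0},\qquad \delta=\varphi-d,\qquad \Pi=1-d^+d-dd^+ .$$
The matrices $d,d^+,\Pi$ depend only on $z_J$ and preserve $I$-degree, while $\delta$ strictly lowers it. The matrix $\Pi$ is the orthogonal projection onto the harmonic space $\ker d\cap\ker d^*\cong H(E,d)$.

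**Irreducible components.** Let $M_I\subset\mathbb C[z_I]$ be obtained from $M$ by setting $z_j=1$ for $j\in J$. Let $A_I$ be the set of $a\in\mathbb Z_{>0}^I$ such that
$$z_I^{a-\mathbf 1}\notin M_I\qquad\text{and}\qquad z_i\,z_I^{a-\mathbf 1}\in M_I\ \text{ for all }i\in I .$$
Equivalently, $(z_i^{a_i}:i\in I)$ occurs in the irredundant irreducible decomposition of $M$.

**Flags.** Let $I_k$ consist of the last $k$ elements of $I$. For $a\in A_I$, an *$a$-flag* is a sequence $\sigma_k\in B_k$, $0\le k\le p$, with
$$(\alpha_{\sigma_k})_i=a_i\ \ (i\in I_k),\qquad (\alpha_{\sigma_k})_i<a_i\ \ (i\in I\setminus I_k).$$
Define a linear form $\lambda_a$ on $E_p$ and a vector $\eta_a\in E_p$, both depending on $z_J$, by
$$\lambda_a(e_\sigma)=z_J^{\alpha_\sigma}\sum_{a\text{-flags with }\sigma_p=\sigma}D_{\sigma_0\sigma_1}\cdots D_{\sigma_{p-1}\sigma_p},\qquad \eta_a=\frac{\Pi\lambda_a^*}{|\Pi\lambda_a^*|^2}.$$
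Here $z_J^{\alpha}=\prod_{j\in J}z_j^{\alpha_j}$. The denominator is nonzero by Lemma 2.3.

### 1.3. Results

**Theorem A.** *For every $M$, every resolution $F$ as above and every nonempty $I$,*
$$T^I=\sum_{r\ge0}\big(-d^+(\delta+\bar\partial)\big)^r\ \sum_{a\in A_I}\eta_a\,\rho_a , \tag{2}$$
*and the sum is finite. For $\sigma\in B_k$, the $e_\sigma$-entry of $T^I$ has the form*
$$\frac1{z_J^{\alpha_\sigma}}\sum_{L\subset J,\ |L|=k-p}c_{\sigma,L}\ \bigwedge_{j\in L}\frac{d\bar z_j}{\bar z_j}\wedge\rho_{\alpha_\sigma|_I}, \tag{3}$$
*where the $c_{\sigma,L}$ are rational functions of the $|z_j|^2$, $j\in J$. They have rational coefficients if $D$ does.*

In particular, the constants left undetermined in [W] for Artinian cellular resolutions are rational numbers, and (2) computes them.

The hull complex of $M$ embeds in an $(n-1)$-simplex (see §4). Orient its $(n-1)$-cells like that simplex, and consider the following random walk on them. From $\sigma$, choose uniformly a facet having the same label as $\sigma$, and cross it. If there is no $(n-1)$-cell on the other side, the walk is killed. If $\sigma$ has no such facet, the walk stays at $\sigma$. Let $q_\sigma$ be the probability that the walk started at $\sigma$ is never killed.

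**Theorem B.** *For the hull resolution of any monomial ideal $M$,*
$$\mathbf 1_{\{0\}}R=\sum_{\dim\sigma=n-1}q_\sigma\,\rho_{\alpha_\sigma}\,e_\sigma .$$

If $M$ is Artinian, then $R=\mathbf 1_{\{0\}}R$ and the coefficients are $1$. This is [LW, Theorem 1.1]. In general fractional values occur, as in Example 6.1.

The ideal $M$ is *generic* [MSY] if, whenever two minimal generators have the same positive degree in some variable, a third generator divides $m/z_i$ for every $z_i\mid m$, where $m$ is their least common multiple.

**Theorem C.** *Let $M$ be generic, of any dimension. Let $X$ support a cellular resolution of $S/M$ whose vertices are the minimal generators. For $a\in A_I$, exactly $p$ minimal generators have $I$-degree $\le a$. They can be uniquely indexed as $m_i$, $i\in I$, with $\deg_{z_i}m_i=a_i$, and they span a simplex $\sigma_a=[m_{i_1},\dots,m_{i_p}]$ of $X$. With this orientation,*
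$$R=\sum_I\sum_{a\in A_I}\Big[\frac1{z_J^{\alpha_{\sigma_a}}}\Big]\rho_a\,e_{\sigma_a}.$$

Three ingredients come from elsewhere. The series (2) has the form of the inclusion map in the homological perturbation lemma; Moore–Penrose inverses were used to build monomial resolutions in [EMO]. Lemma 2.2 is a chain-level argument of Sperner type. Step 3 in §3 is Lärkäng's comparison argument [L1], applied to a socle element in the spirit of [L2].

## 2. Algebraic preliminaries

Fix $I$ and put $W=\operatorname{diag}(z_J^{\alpha_\sigma})$. On $\Omega$ we have
$$\varphi(z_I,z_J)=W^{-1}\varphi(z_I,\mathbf 1)W .$$
Thus $d=W^{-1}d_\circ W$, where $d_\circ$ is the part of $D$ that preserves $I$-degree. In particular $d$ has constant rank, so $d^+$ and $\Pi$ are smooth.

The complex $F|_{z_J=\mathbf 1}$ is an $\mathbb N^I$-graded free resolution of $\mathbb C[z_I]/M_I$. Indeed, its part of degree $b$ is the part of $F$ of degree $(b,c)$ for any large $c\in\mathbb N^J$.

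**Lemma 2.1.** *The map $\varphi:E_{p+1}\to E_p$ has constant rank on $\Omega$. We have $H_k(E,d)=0$ for $k>p$. The space $H_p(E,d)$ has dimension one in each $I$-degree $a\in A_I$ and vanishes in the other $I$-degrees.*

*Proof.* At a point of $\Omega$, the homology of $(E,\varphi)$ is $\operatorname{Tor}^{\mathbb C[z_I]}(\mathbb C[z_I]/M_I,\mathbb C)$, where $\mathbb C$ is the residue field at the corresponding point of $\mathbb C^I$. This vanishes in degrees $>p$. So the rank in question is $\sum_{k>p}(-1)^{k-p-1}\dim E_k$.

At $z_I=0$, the Koszul complex identifies $\operatorname{Tor}_p$ with the socle of $\mathbb C[z_I]/M_I$, with degrees shifted by $\mathbf 1$. The socle has basis $z_I^{a-\mathbf 1}$, $a\in A_I$. ∎

Fix $a\in A_I$. For $K\subset I$, let $C^K\subset E$ be spanned by the $e_\sigma$ with $(\alpha_\sigma)_i<a_i$ for all $i\in I\setminus K$. It is a subcomplex of $(E,D)$, and $C^I=E$.

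Let $P_k$ be the coordinate projection of $E_k$ onto the span of those $e_\sigma\in C^{I_k}$ with $(\alpha_\sigma)_i\ge a_i$ for all $i\in I_k$. Define linear forms on $E_k$ by
$$\mu_0=e_\emptyset^*,\qquad \mu_k=\mu_{k-1}DP_k .$$
Since $D$ does not increase degrees, $\lambda_a=\mu_pW$ in $I$-degree $a$. In all other $I$-degrees, $\lambda_a=0$.

**Lemma 2.2.** *We have $\mu_pD=0$ on $E_{p+1}$. Moreover, let $x_K\in C^K\cap E_{|K|}$, for $K\subset I$, satisfy $x_\emptyset=e_\emptyset$ and*
$$Dx_K=\sum_s(-1)^{s-1}x_{K\setminus\{k_s\}},\qquad K=\{k_1<k_2<\cdots\}. \tag{4}$$
*Then $\mu_p(x_I)=1$.*

*Proof.* We show by induction that $\mu_kD=0$ on $C^{I_k}\cap E_{k+1}$. For $k=0$ this holds because $z_I^{a-\mathbf 1}\notin M_I$. For $k\geq1$ it follows from $D^2=0$ once we prove
$$\mu_k=\mu_{k-1}D\quad\text{on }C^{I_k}\cap E_k. \tag{5}$$

Let $e_\sigma\in C^{I_k}\cap E_k$. If $P_ke_\sigma=e_\sigma$, then (5) holds by definition. Otherwise $\mu_ke_\sigma=0$, and $(\alpha_\sigma)_i<a_i$ for some $i\in I_k$. If $i\in I_{k-1}$, then $P_{k-1}De_\sigma=0$. If $i\notin I_{k-1}$, then $e_\sigma\in C^{I_{k-1}}$ and the induction hypothesis applies. In both cases $\mu_{k-1}De_\sigma=0$. This proves (5).

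For $i\in I_{k-1}$, the projection $P_{k-1}$ kills $x_{I_k\setminus\{i\}}$. So (4) and (5) give $\mu_kx_{I_k}=\mu_{k-1}x_{I_{k-1}}=\dots=1$. ∎

Let $(\Lambda,\psi)$ be the Koszul complex of $z_I$. It has basis $\kappa_K$, $K\subset I$, and $\psi\kappa_K=\sum_s(-1)^{s-1}z_{k_s}\kappa_{K\setminus\{k_s\}}$.

**Lemma 2.3.** *The vector $\eta_a$ is well defined. It is the unique harmonic vector in $E_p$ of $I$-degree $a$ with $\lambda_a(\eta_a)=1$. There is a holomorphic chain map $f:(\Lambda,\psi)\to(E,\varphi)$ on $\Omega$ such that $f\kappa_\emptyset=z_I^{a-\mathbf 1}e_\emptyset$ and*
$$(1-dd^+)\,(f\kappa_I)|_{z_I=0}=\eta_a .$$

*Proof.* Multiplication by $z_I^{a-\mathbf 1}$ induces a map $\mathbb C[z_I]/(z_I)\to\mathbb C[z_I]/M_I$. Lift it to a homogeneous chain map $g:\Lambda\to F|_{z_J=\mathbf 1}$, and put $f=W^{-1}g$.

The element $g\kappa_K$ has degree $a_i$ in $z_i$ for $i\in K$, and degree $a_i-1$ for $i\in I\setminus K$. So the vectors $x_K=(g\kappa_K)|_{z_I=\mathbf 1}$ satisfy the hypotheses of Lemma 2.2. Let
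$$\gamma_a=(g\kappa_I)|_{z_I=0}=P_px_I .$$
This is a $d_\circ$-cycle of $I$-degree $a$ with $\mu_p\gamma_a=1$. Hence $(f\kappa_I)|_{z_I=0}=W^{-1}\gamma_a$ is a $d$-cycle on which $\lambda_a$ equals $1$.

If $x\in E_{p+1}$ has $I$-degree $a$, then $\mu_pd_\circ x=\mu_pDx=0$. It follows that $\lambda_ad=0$. Therefore $\lambda_a$ also equals $1$ on the harmonic vector $(1-dd^+)W^{-1}\gamma_a$.

By Lemma 2.1, the harmonic vectors of $I$-degree $a$ in $E_p$ form a line. Since $\lambda_a$ is nonzero on this line, $\Pi\lambda_a^*$ spans it. The identity $\lambda_a(\Pi\lambda_a^*)=|\Pi\lambda_a^*|^2$ completes the proof. ∎

## 3. Proof of Theorem A

We use the following published facts.

**(F1)** [AW2, §§2–3]. Pseudomeromorphic currents are closed under $\bar\partial$ and under multiplication by smooth forms. They have restrictions $\mathbf 1_Z$ to constructible sets. These obey the rules for indicator functions and commute with multiplication by smooth forms. For a holomorphic tuple $h$, the operator $\mathbf 1_{\{h\ne0\}}$ is the limit of multiplication by $\chi(|h|^2/\varepsilon)$. A pseudomeromorphic current supported on $V$ is annihilated by $\bar z_i$ and $d\bar z_i$ for $i\in I$. It vanishes if it has bidegree $(0,k)$ with $k<p$.

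**(F2)** [AW3, §4], [L1, §2.3]. Almost semi-meromorphic forms constitute an algebra containing the smooth forms. If $\omega$ is such a form and is smooth on $(\mathbb C^*)^n$, then $\operatorname{Res}\omega$ exists and is pseudomeromorphic.

**(F3)** [AW1, §2 and Theorems 1.1, 3.1]. Write $\varphi_k=\varphi|_{E_k}$. The forms
$$u^\ell_k=\varphi_k^+\,\bar\partial\varphi_{k-1}^+\wedge\dots\wedge\bar\partial\varphi_{\ell+1}^+\qquad(k>\ell)$$
are almost semi-meromorphic, and $\operatorname{Res}u_k^\ell=0$ for $\ell\ge1$. Local sections of the ideal sheaf generated by $M$ annihilate $R$. Note that $u_k=u_k^0e_\emptyset$.

**(F4)** [PTY, Theorem 4.1]. The residue current of $(\Lambda,\psi)$ is $\rho_{\mathbf 1}\kappa_I$.

Directly from the definition, $\operatorname{Res}\bar\partial\omega=-\bar\partial\operatorname{Res}\omega$, where $\bar\partial\omega$ is computed on the torus.

We work on $\Omega$ and write $T=T^I=\sum T_k$, with $T_k=\mathbf 1_VR_k$. By (F1), $T_k=0$ for $k<p$.

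### Step 1. The current $T$ is determined by $\Pi T_p$

On the torus, $(E,\varphi)$ is pointwise exact. By induction, $\varphi u_1=e_\emptyset$ and $\varphi u_{k+1}=\bar\partial u_k$. Also $\varphi^*u_k=0$, because $\operatorname{im}\varphi^+=\operatorname{im}\varphi^*$. Taking residues gives
$$\varphi^*R=0,\qquad \varphi R=-\bar\partial R .$$
Consequently
$$\varphi^*\varphi R=-\varphi^*\bar\partial R=(\bar\partial\varphi^*)\wedge R .$$

The operator $\mathbf 1_V$ does not commute with $\bar\partial$. However, the two outer expressions involve only multiplication of $R$ by smooth forms. Applying $\mathbf 1_V$ therefore gives $\varphi^*T=0$ and $\varphi^*\varphi T=(\bar\partial\varphi^*)\wedge T=-\varphi^*\bar\partial T$. Thus
$$\varphi^*T=0,\qquad \varphi^*(\varphi+\bar\partial)T=0. \tag{6}$$

Both $T$ and $(\varphi+\bar\partial)T$ are pseudomeromorphic and supported on $V$. Each entry of $\delta^*$ is divisible by some $\bar z_i$ with $i\in I$. By (F1) we may therefore replace $\varphi^*$ by $d^*$ in (6). Since $d^+=d^+(d^+)^*d^*$, we obtain
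$$d^+T=0,\qquad d^+dT=-d^+(\delta+\bar\partial)T .$$
Hence
$$\big(1+d^+(\delta+\bar\partial)\big)T=\Pi T=\Pi T_p. \tag{7}$$
The last equality holds because $\Pi=0$ on $E_k$ for $k>p$, by Lemma 2.1.

The operator $d^+\delta$ lowers $I$-degree and preserves $k$. The operator $d^+\bar\partial$ preserves $I$-degree and raises $k$. So $d^+(\delta+\bar\partial)$ is nilpotent, and (2) will follow from
$$\Pi T_p=\sum_{a\in A_I}\eta_a\rho_a. \tag{8}$$

### Step 2. Homogeneity

The $(0,p)$-current $T_p$ is annihilated by $d\bar z_i$ for $i\in I$. It is therefore a distribution times $d\bar z_{i_1}\wedge\dots\wedge d\bar z_{i_p}$. This distribution is supported on $V$ and annihilated by the $\bar z_i$, so it involves only holomorphic transversal derivatives. Thus, locally in $z_J$, there is a unique finite expansion
$$T_p=\sum_{b\in\mathbb Z_{>0}^I}t_b\,\rho_b ,$$
where the $t_b$ are $E_p$-valued distributions in $z_J$.

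Let $\theta\in(S^1)^I$ act by rotating $z_I$, and let $\Theta$ be the unitary matrix $\operatorname{diag}(\theta^{\alpha_\sigma|_I})$. Then $\varphi(\theta z)=\Theta^{-1}\varphi(z)\Theta$, and the same holds for $\varphi^+$. Hence $\theta^*u_k=\Theta^{-1}u_k$. The cut-off functions are rotation invariant, so $\theta^*T_p=\Theta^{-1}T_p$.

Since $\theta^*\rho_b=\theta^{-b}\rho_b$, the distribution $t_b$ takes values in $I$-degree $b$. By Lemma 2.1, $\Pi t_b=0$ unless $b\in A_I$. To prove (8), it remains to show that
$$t_a=\eta_a\qquad(a\in A_I). \tag{9}$$

### Step 3. The coefficients $t_a$

Put $\xi=z_I^{a-\mathbf 1}$ and take $f$ from Lemma 2.3. Let $v_k$ be the analogues of $u_k$ for the Koszul complex. They are smooth outside $V$. On the torus, the forms $y_k=fv_k-\xi u_k$ satisfy
$$\varphi y_1=0,\qquad \varphi y_{k+1}=\bar\partial y_k .$$

Set $w_1=0$ and $w_{k+1}=\varphi^+(y_k-\bar\partial w_k)$. By induction, $y_k-\bar\partial w_k$ is a $\varphi$-cycle, and so
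$$y_k=\varphi w_{k+1}+\bar\partial w_k. \tag{10}$$
Since $\varphi^+\varphi^+=0$, another induction gives
$$w_k=\sum_{\ell=1}^{k-1}(-1)^{k-1-\ell}\,u_k^\ell\wedge fv_\ell .$$

By (F2), $\operatorname{Res}w_k$ exists and is pseudomeromorphic. Outside $V$ the forms $fv_\ell$ are smooth, so (F3) shows that $\operatorname{Res}w_k$ is supported on $V$. The current $\operatorname{Res}w_p$ has bidegree $(0,p-1)$ and therefore vanishes by (F1). Taking residues in (10) with $k=p$, and using (F4), we get
$$(f\kappa_I)\rho_{\mathbf 1}-\xi R_p=\varphi\operatorname{Res}w_{p+1}. \tag{11}$$

Let $Q$ be the orthogonal projection of $E_p$ onto $(\operatorname{im}\varphi_{p+1})^\perp$. It is smooth on $\Omega$ by Lemma 2.1, and it equals $1-dd^+$ on $V$. Since $Qu_p=u_p$, we have $QR_p=R_p$.

Multiplication of $\rho_{\mathbf 1}$ by a smooth function depends only on the values of that function on $V$. Applying $Q$ to (11) and using Lemma 2.3 thus gives
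$$\xi R_p=\eta_a\rho_{\mathbf 1}.$$
Applying $\mathbf 1_V$, we find
$$\sum_{b\ge a}t_b\,\rho_{b-a+\mathbf 1}=\xi T_p=\eta_a\rho_{\mathbf 1}.$$
The coefficient of $\rho_{\mathbf 1}$ gives (9). This proves (2).

### Step 4. The form of the entries

Multiply (2) by $W$, which commutes with $\bar\partial$. The matrix $h=Wd^+W^{-1}$ is the Moore–Penrose inverse of the constant matrix $d_\circ$ for the metric $|e_\sigma|^2=|z_J^{\alpha_\sigma}|^{-2}$. If $d_\circ=UU'$ is a constant full-rank factorization and $\dagger$ denotes the adjoint for this metric, then
$$h=U'^\dagger(U'U'^\dagger)^{-1}(U^\dagger U)^{-1}U^\dagger .$$
So $h$ and $W\eta_a=\gamma_a-d_\circ h\gamma_a$ are rational in the $|z_j|^2$. If $D$ is rational, then $U$, $U'$ and $\gamma_a$ can be chosen rational.

The matrix $h$ preserves $I$-degree. The matrix $W\delta W^{-1}$ sends $\rho_{\alpha_\sigma|_I}e_\sigma$ to $\sum D_{\tau\sigma}\rho_{\alpha_\tau|_I}e_\tau$, summed over the $\tau$ of smaller $I$-degree. Finally, $\bar\partial|z_j|^2=|z_j|^2\,d\bar z_j/\bar z_j$. So every term of (2) has the form (3). ∎

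**Remark 3.1 (invariant metrics).** Give the $E_k$ any smooth Hermitian metrics such that, for all $\theta\in(S^1)^n$, the matrix $\operatorname{diag}(\theta^{-\alpha_\sigma})$ is an isometry from the fibre at $z$ to the fibre at $\theta z$. Distinct $I$-degrees are then orthogonal along $V$.

Define $\Pi$ and $\eta_a$ using the metric at $(0,z_J)$. The proofs of (6) and (8) are unchanged. The matrix $G=(\varphi\varphi^*+\varphi^*\varphi+\Pi)^{-1}$ is smooth near $V\cap\Omega$, and (6) gives $G^{-1}T=\Pi T-\varphi^*\bar\partial T$. Since $G\varphi^*\bar\partial$ raises $k$, we obtain the finite formula
$$T^I=\sum_{r\ge0}(-G\varphi^*\bar\partial)^r\,G\sum_{a\in A_I}\eta_a\rho_a .$$

## 4. Proof of Theorem B

We prove the formula for every labelled complex $X$ of the following kind.

$(*)$ There is a labelled polyhedral subdivision $Y$ of a simplex $\Delta$ with vertices $1,\dots,n$, which supports a resolution of an Artinian monomial ideal $M'$. The labels of cells in the face $\Delta_K$ involve only the variables $z_i$, $i\in K$. For some $c\in\mathbb N^n$, $X$ is the subcomplex of cells of degree $\le c$, and $X$ has at least one vertex. The $(n-1)$-cells are oriented like $\Delta$.

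By the acyclicity criterion of [BS], such an $X$ resolves the ideal $M$ generated by its vertex labels. The case $X=Y$ includes the setting of [LW, Theorem 5.1].

**Hull complexes satisfy $(*)$.** Fix $t>(n+1)!$. By [BS, §2], $\operatorname{hull}(M)$ is the complex of bounded faces of
$$\operatorname{conv}\{(t^{\alpha_1},\dots,t^{\alpha_n}): z^\alpha\text{ a minimal generator of }M\}+\mathbb R^n_{\ge0}.$$
These are the faces on which some linear form with positive coefficients attains its minimum.

Put $M'=M+(z_1^N,\dots,z_n^N)$, and choose one such linear form for each face of $\operatorname{hull}(M)$. For large $N$, the new vertices minimize none of these forms. So every face of $\operatorname{hull}(M)$ is a face of $Y=\operatorname{hull}(M')$. Conversely, a face of $Y$ without new vertices is a face of $\operatorname{hull}(M)$.

Thus $\operatorname{hull}(M)$ consists of the cells of $Y$ whose label divides the least common multiple $z^c$ of the minimal generators of $M$. By [LW, Proposition 4.3], radial projection from $(1,\dots,1)$ realizes $Y$ as a subdivision of a simplex with the required labels.

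**The vectors $\eta_a$.** Let $I=\{1,\dots,n\}$ and $a\in A_I(M)$. By Lemma 2.1, $X$ has an $(n-1)$-cell of degree $a$, so $a\le c$. Hence $X$ and $Y$ have the same cells of degree $\le a$. It follows that $a\in A_I(M')$ and that $\eta_a$ can be computed in $Y$.

Let $x_K$ be the fundamental chain of the subdivided face $\Delta_K$, and put $x_\emptyset=e_\emptyset$. These chains satisfy the hypotheses of Lemma 2.2. So the sum $x=x_I$ of all $(n-1)$-cells of $Y$ satisfies $\mu_n(x)=1$.

Let $b$ be maximal among the degrees $\ge a$ of $(n-1)$-cells of $Y$, and let $x^b\neq0$ be the part of $x$ of degree $b$. By maximality, $dx^b$ is the part of $Dx$ of degree $b$. This part vanishes, since $Dx$ lies in $\partial\Delta$ and all $b_i$ are positive.

As $E_{n+1}=0$, Lemma 2.1 gives $b\in A_I(M')$. No socle monomial properly divides another, so $b=a$. Therefore $x^a$ is harmonic and $\lambda_a(x^a)=\mu_n(x)=1$. By Lemma 2.3,
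$$\eta_a=x^a=\sum_{\sigma\in B_n,\ \alpha_\sigma=a}e_\sigma. \tag{12}$$

The equation $dx^a=0$ says that every facet of degree $a$ of an $(n-1)$-cell of degree $a$ lies in a second such cell. So the walk never leaves these cells, and $q_\sigma=1$ for each of them.

**The walk.** Now work in $X$. Put $q=\sum q_\sigma e_\sigma$ and $T'=\sum q_\sigma\rho_{\alpha_\sigma}e_\sigma$. By Lemma 2.1 and (12),
$$\Pi T'=\sum_{a\in A_I}\eta_a\rho_a .$$

For a facet $\tau$ of $\sigma$, let $\sigma^\tau$ be the cell on its other side, with $q_{\sigma^\tau}=0$ if there is none. Adjacent cells induce opposite orientations on $\tau$. Hence
$$(d^*Dq)_\sigma=\sum_{\tau\text{ facet of }\sigma,\ \alpha_\tau=\alpha_\sigma}(q_\sigma-q_{\sigma^\tau})=0,$$
by conditioning on the first step of the walk.

Since $\varphi T'=\sum_\tau(Dq)_\tau\rho_{\alpha_\tau}e_\tau$, it follows that $d^*\varphi T'=0$, and so $d^+\varphi T'=0$. Also $\bar\partial T'=0$ and $d^+T'=0$ for degree reasons. Therefore
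$$\big(1+d^+(\delta+\bar\partial)\big)T'=\Pi T'=\sum_{a\in A_I}\eta_a\rho_a .$$
By (7) and (8), $T'=T^I=\mathbf 1_{\{0\}}R$. ∎

Labels never decrease along the walk. If $X=Y$ and $\rho_{\alpha_\sigma}\ne0$, the walk from $\sigma$ therefore never crosses $\partial\Delta$, and $q_\sigma=1$. This recovers [LW, Theorems 1.1 and 5.1].

## 5. Proof of Theorem C

Let $b\in\mathbb Z_{>0}^I$ satisfy $z_I^{b-\mathbf 1}\notin M_I$. Let $\mathcal G_b$ be the set of minimal generators of $I$-degree $\le b$. Say that $m\in \mathcal G_b$ *attains* $i\in I$ if $\deg_{z_i}m=b_i$.

Every $m\in \mathcal G_b$ attains some $i$, since $z_I^{b-\mathbf 1}\notin M_I$. No $i$ is attained by two members of $\mathcal G_b$, since genericity would then give a generator of $I$-degree $\le b-\mathbf 1$. Hence $|\mathcal G_b|\le p$. Equality holds exactly when each $i\in I$ is attained by a generator $m_i$ that attains no other index. This is equivalent to $b\in A_I$.

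Suppose that $\sigma\in B_k$ has a nonzero entry in $T^I$, and let $b$ be its $I$-degree. By (3), $k\ge p$, all $b_i$ are positive, and $z_I^{b-\mathbf 1}T^I\ne0$. So $z_I^{b-\mathbf 1}\notin M_I$ by (F3). The cell $\sigma$ has at least $k$ vertices, all in $\mathcal G_b$. Thus $k=p$, $b\in A_I$, and $\sigma$ is the simplex on $\mathcal G_b$.

Conversely, let $a\in A_I$. Lemma 2.1 provides a cell in $B_p$ of $I$-degree $a$, and by the same vertex count it must be $\sigma_a$. The only $a$-flag with a nonzero contribution to $\lambda_a(e_{\sigma_a})$ consists of the simplices $[m_i:i\in I_k]$. Each is obtained from the next by deleting the first vertex, so all incidence numbers are $1$.

Hence $\eta_a=z_J^{-\alpha_{\sigma_a}}e_{\sigma_a}$, and (9) gives
$$T^I=\sum_{a\in A_I}z_J^{-\alpha_{\sigma_a}}\rho_a\,e_{\sigma_a}.$$
The limit in (1) replaces $z_J^{-\alpha_{\sigma_a}}$ by its principal value. ∎

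## 6. Examples

The variables are $x,y,z$. The symbol $e_{ij\dots}$ denotes the oriented simplex on the generators numbered $i,j,\dots$ in the order listed.

**Example 6.1 (an embedded prime).** Let
$$M=(x^2,xy,xz,yz)=(x,y)\cap(x,z)\cap(x^2,y,z).$$
Its hull complex has two triangles, positively oriented as $123$ and $243$. Their labels are $x^2yz$ and $xyz$. No edge of $123$ has label $x^2yz$. All three edges of $243$ have label $xyz$, and exactly one leads to $123$. Theorem B gives
$$\mathbf 1_{\{0\}}R=\rho_{(2,1,1)}\,e_{123}+\tfrac13\,\rho_{(1,1,1)}\,e_{243}.$$

For $I=\{x,y\}$ and $a=(1,1)$, we have
$$de_{23}=de_{24}=-ze_2,\qquad de_{34}=0,\qquad de_{234}=e_{34}-e_{24}+e_{23}.$$
Also $\lambda_a=z(e_{24}^*+e_{34}^*)$. Hence $\eta_a=(2e_{34}+e_{24}-e_{23})/(3z)$, and only the term $r=0$ of (2) survives. The case $I=\{x,z\}$ is symmetric. So $R_3=\mathbf 1_{\{0\}}R$ and
$$R_2=\tfrac13\Big[\frac1z\Big]\bar\partial\Big[\frac1x\Big]\wedge\bar\partial\Big[\frac1y\Big](2e_{34}+e_{24}-e_{23})+\tfrac13\Big[\frac1y\Big]\bar\partial\Big[\frac1x\Big]\wedge\bar\partial\Big[\frac1z\Big](2e_{24}+e_{34}+e_{23}).$$
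As a check, $\varphi R_3$ and $-\bar\partial R_2$ both equal $\frac13\rho_{(1,1,1)}(2e_{23}+e_{24}-e_{34})$.

**Example 6.2 (a case left open in [W, §3]).** Take the Taylor resolution of $M=(x^2,xy,y^2,yz,z^2)$. Wulcan's results did not decide which of the entries $124$, $125$, $145$, $245$ vanish.

The irreducible components have exponents $(1,2,1)$ and $(2,1,2)$. Since $de_{1245}=e_{125}-e_{145}$, we find
$$\eta_{(1,2,1)}=e_{234},\qquad \eta_{(2,1,2)}=\tfrac12(e_{125}+e_{145}).$$
Using $de_{124}=-e_{14}$ and $de_{245}=-e_{25}$ in (2), we obtain
$$R=\rho_{(1,2,1)}e_{234}+\tfrac12\rho_{(2,1,2)}(e_{125}+e_{145})+\tfrac12\rho_{(2,1,1)}e_{124}+\tfrac12\rho_{(1,1,2)}e_{245}.$$
All four entries are nonzero.
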